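# Frequency locking and recurrent system-size avalanches in the strongly dissipative Olami–Feder–Christensen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and scaling arguments suggest that at strong dissipation the bulk of the Olami–Feder–Christensen (OFC) model decouples from its open boundaries, and that large synchronized clusters are unstable. We prove that this is not true of all steady regimes. For α in a sequence of intervals accumulating at zero, and for every L ≥ 8, the standard model on the open L×L square has an open set of initial conditions on which the bulk remains frequency locked to the boundary forever. Avalanches of size L² − O(L) then recur at a rate bounded below independently of L. The bulk relaxation rate stays below (1−4α)⁻¹ by an amount that does not decay with the distance to the boundary.

## I. Introduction

The OFC model [1] is the usual example of self-organized criticality without a conservation law. Its large avalanches are attributed to a partial synchronization induced by the boundaries [2]. Whether this influence survives in the bulk of a large lattice is a long-standing question.

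Bottani and Delamotte [3] proposed that it does not when the coupling α is below about 0.18. In their picture the fraction of bulk relaxations belonging to large avalanches vanishes as L → ∞, and synchronized clusters have finite lifetimes.

We show that the same model, with no change in its rules or geometry, also has a permanent regime of the opposite kind at arbitrarily small α. The proof is analytic. It concerns an open set of initial conditions, and does not determine what happens from typical random ones.

## II. The model

Each site of {1,…,L}² carries a stress $E_i$, which increases at unit rate. A site with $E_i\ge1$ relaxes: each neighbor receives a pulse $\alpha E_i$, and $E_i$ is reset to zero. Avalanches are instantaneous. Unstable sites may be updated in parallel or in any order, since this makes no difference on the orbits constructed below. We call $\{2,\dots,L-1\}^2$ the *inner* sites. The others are *edge* sites and corners.

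With periodic boundaries, simulations reach states of period 1−4α [2,4,5]. With open boundaries, Middleton and Tang [2] measured a relaxation rate $r(y)$ at depth $y$ obeying

$$(1-4\alpha)^{-1}-r(y)\sim y^{-\eta}. \tag{1}$$

This law is one of the inputs of [3]. Drossel [6] later conjectured that the weight of all avalanches of size larger than one vanishes as L → ∞; see also [7].

Persistent system-size avalanches have been observed with convex driving [8] and with disorder [9]. The closest earlier work is that of Wissel and Drossel [10], who found attractors with large synchronized blocks numerically in one dimension. We know of no published proof of such behavior for the standard two-dimensional model.

Let $J$ be the adjacency matrix of the square, and put

$$\Gamma=(1-\alpha J)^{-1},\qquad \omega=\sum_i\Gamma_{(2,1),i},\qquad K=\{3,\dots,L-2\}^2\setminus\{(L-2,3)\}.$$

**Theorem.** *There is $M_0$ with the following property. Let $M\ge M_0$ be odd, let $|1/\alpha-M-1.1|<0.01$, and let $L\ge8$. There is a nonempty open set of initial conditions such that, in each successive time window of length $M/\omega$:*

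*(a) every inner site relaxes M+1 times, every edge site M times, and every corner M−1 times;*

*(b) at least five avalanches each contain all $(L-4)^2-1$ sites of K;*

*(c) the k-th relaxations of all the sites of K lie within a time $O(\alpha^2)$ of one another, for each k.*

*All inner sites therefore have the same relaxation rate r. It satisfies*

$$1-(1-4\alpha)\,r=Q\alpha^2+O(\alpha^3),\qquad Q=M+4-1/\alpha\in(2.89,\,2.91). \tag{2}$$

*The constants are independent of L.*

We borrow three ideas: the dragging of a fast site by a slow one [2], the use of the inverse toppling matrix in a stress balance [11], and max-plus recursions for event times [12].

## III. Relaxation times

From now on, one unit of time is the time needed for the drive to add α. Put $A=1/\alpha-4$.

Consider a relaxation $a$ at time $t_a$ with stress $1+\alpha e_a$. We call $e_a$ its *excess*. Let $a^-$ be the previous relaxation of the same site, and let $\Pi(a)$ be the set of relaxations whose pulses it has received in between. Write $n_a=|\Pi(a)|$ and $S_a=\sum_{b\in\Pi(a)}e_b$. Adding up the stress received gives $e_a=t_a-f_a$, where

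$$f_a=t_{a^-}+A+4-n_a-\alpha S_a \tag{3}$$

is the *free time* of $a$.

A *schedule* prescribes, on each bond, the order of the relaxations of its two ends, with no cycle in the resulting partial order. It fixes the sets $\Pi(a)$. Given initial data, it defines times and excesses by

$$t_a=\max\Big(f_a,\ \max_{b\in\Pi(a)}t_b\Big),\qquad e_a=t_a-f_a\ge0. \tag{4}$$

Call $b\in\Pi(a)$ a *last pulse* of $a$ if $t_b=t_a$ and no element of $\Pi(a)$ follows $b$ in the partial order.

**Lemma 1.** *Suppose that a solution of (4) satisfies*

$$e_a<1+\alpha e_b \tag{5}$$

*for every a and every last pulse b of a. Then it is an orbit of the model.*

*Proof.* Assume that the dynamics has followed the solution so far, and let $a$ be the next relaxation of some site. That site has received only pulses of $\Pi(a)$, because any later relaxation of a neighbor follows $a$ in the schedule.

If it has received all of them, its stress is $1+\alpha(t-f_a)$. It then relaxes at time $t_a$ with excess $e_a$.

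Suppose that some pulse is missing. If no pulse has time $t_a$, then $e_a=0$ and $t<t_a$, so the site is stable. Otherwise a last pulse $b$ is missing. The stress is then at most $1+\alpha(e_a-1-\alpha e_b)$, which is less than 1. ∎

## IV. A reference schedule

Write $M=2n-1$ and $Q=M-A=2.9+\sigma$, so that $|\sigma|<0.01$. We construct a periodic solution $(\bar t,\bar e)$ of (4) with the terms $\alpha S_a$ omitted.

### Inner sites

The figure names the inner sites for L = 8. For larger L, the lines B, W, T, R and the core K are stretched.

```
g2  q   T   T   T   g4
W   K   K   K   K   R
W   K   K   K   K   R
W   K   K   K   K   R
p   K   K   K   v   h'
g3  B   B   B   h   g1
```

We orient the inner bonds from upstream to downstream:

$$g_1\to h\to B\to g_3,\qquad g_1\to h'\to R\to g_4,\qquad g_2\to W\to p\to g_3,$$

$$h\to v\to h',\qquad g_2,T\to q,\qquad T\to g_4,\qquad v,B,W,p\to K\to R,T,q.$$

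The arrows point left within B and T, down within W, up within R, and right and up within K. This orientation is acyclic.

In cycle $k$, an inner site relaxes at time $kA+\varphi(k)$. We call $\varphi(k)$ its *phase* and $\varphi(k)-\varphi(k-1)$ its *delay*. The delays have period $2n$ in $k$. They vanish outside two *episodes*: the cycles 1, 2, 3, 4 and the cycles 1′, 2′, 3′, where $k'=n+k$.

**Table I.** Delays, followed by phases in parentheses. A dagger adds σ to the delay, and hence to all phases from that cycle on. A star marks a *slip*.

| | φ(0) | 1 | 2 | 3 | 4 | 1′ | 2′ | 3′ |
|---|---|---|---|---|---|---|---|---|
| g₁ | −.6 | .3 (−.3) | 1★ (.7) | 0 | 0 | .6† (1.3) | 1★ (2.3) | 0 |
| h | −.6 | .3 (−.3) | 1★ (.7) | 0 | 0 | .6† (1.3) | 1 (2.3) | 0 |
| v | −.6 | .3 (−.3) | 1 (.7) | 0 | 0 | .6† (1.3) | 1 (2.3) | 0 |
| h′ | −.6 | .3 (−.3) | 1 (.7) | 0 | 0 | .6† (1.3) | 1★ (2.3) | 0 |
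| B | −.6 | .3 (−.3) | 1 (.7) | .1 (.8) | 1★ (1.8) | 0 | .5† (2.3) | 0 |
| g₂ | 0 | 0 | .6 (.6) | 1★ (1.6) | 0 | 0 | .3† (1.9) | 1★ (2.9) |
| W | 0 | 0 | .6 (.6) | 1★ (1.6) | 0 | 0 | .3† (1.9) | 1 (2.9) |
| p | 0 | 0 | .6 (.6) | 1 (1.6) | 0 | 0 | .3† (1.9) | 1★ (2.9) |
| K | 0 | 0 | .7 (.7) | .9 (1.6) | .2 (1.8) | 0 | .5† (2.3) | .6 (2.9) |
| R | 0 | 0 | .7 (.7) | 1★ (1.7) | .1 (1.8) | 0 | .5† (2.3) | .6 (2.9) |
| T | .5 | 0 | .2 (.7) | .9 (1.6) | .2 (1.8) | 0 | .6† (2.4) | 1★ (3.4) |
| q | .5 | 0 | .2 (.7) | 1★ (1.7) | .1 (1.8) | 0 | .6† (2.4) | 1 (3.4) |
| g₃ | n−3.1−σ | .2 | 1★ | 0 | 0 | .7† | 1★ | 0 |
| g₄ | n−2.3 | .8 | 1★ | 0 | 0 | .1† | 1★ | 0 |

The delays in each row add up to $Q$, so the period is

$$\bar P=(M+1)A+Q=M(A+1).$$

The relaxation preceding a slip is called a *contact*, and its delay is denoted by $c$. The two contact delays of each $g_i$ add up to $Q-2$.

The table has three properties:

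- Phases never decrease along an arrow.
- Each positive unstarred delay is a contact or ends at the phase of an upstream neighbor.
- Delays are at most 1, and those following a slip are at most 0.1.

### Boundary sites

We call B, h, h′, R, T, q, W, p the *segments*. The edge sites adjacent to a segment form its *group*. If the segment slips at time $s$, its group relaxes at the times $s+(A+1)\mathbb Z$.

The remaining eight edge sites, which are next to the corners, are the *clocks*. Each slip of each $g_i$ is assigned to one adjacent clock:

| | g₁ | g₂ | g₃ | g₄ |
|---|---|---|---|---|
| first episode | (L−1,1) | (1,L−1) | (1,2) | (L−1,L) |
| second episode | (L,2) | (2,L) | (2,1) | (L,L−1) |

A clock whose slip is at time $s$ relaxes at the times $s+(A+1)\mathbb Z$. The corner next to $g_i$ relaxes at the times $s+l(A+2)$, for $0\le l\le n-2$ and each slip time $s$ of $g_i$.

Each group has one site next to a clock, which we call its *first* site. Using $A=2n-3.9-\sigma$, we find the following relations.

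- The groups of h, h′, W, B and T have the same times as their adjacent clocks. For B, the slip of $g_3$ in cycle 2′ comes $(n-2)(A+1)$ after that of B. For T, the slip of $g_4$ in cycle 2 comes $n(A+1)$ before that of T. We call these five groups *tied*.
- The groups of R, p and q are offset from their clocks by $0.1-\sigma$, $0.9+\sigma$ and about $A/2$, respectively. We call them *free*.
- Adjacent groups are offset by about $A/2$, except those of B and h, which are offset by 0.9.

On each bond we order the relaxations by reference time. Equal times are ordered as follows:

- On inner bonds, along the arrows.
- Within a group, away from the clock, beginning with the clock if the group is tied.
- Between an edge site and an inner site, with the edge site first at a contact and second at a slip.
- Between a clock and a corner, with the clock first.

These rules create no cycle. Indeed, at a given instant the edge sites at contact come first, then the inner sites, then the edge sites at slip, and finally the corners.

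### Counting the pulses

An inner relaxation in cycle $k$ receives the cycle-$k$ pulses of its upstream neighbors and the cycle-$(k-1)$ pulses of its downstream neighbors.

After a slip, the edge neighbor falls behind the inner site by one minus the inner site's delay in each cycle. It has lost a full lap exactly at the next contact. The two sites therefore alternate, except that the inner site relaxes at both contact and slip with no edge pulse in between.

A corner likewise falls behind its clocks by one unit per relaxation. Let $s<s'$ be consecutive slip times of $g_i$, with contact delays $c$ and $c'$. Then

$$s'-s=nA+1+c'=(n-1)(A+2)-c.$$

The corner's interval ending at $s'$ thus has length $A+2-c$. It contains both the contact and the slip of the clock assigned to $s'$. Otherwise corners and clocks alternate.

This gives the following values.

| site | at a slip | otherwise |
|---|---|---|
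| inner | $n_a=3,\ \bar e_a=0$ | $n_a=4,\ \bar e_a=$ delay |
| group | $n_a=4,\ \bar e_a=1$ | $n_a=3,\ \bar e_a=0$ |
| clock | $n_a=3,\ \bar e_a=0$ | $n_a=3,\ \bar e_a=0$ |
| corner | $n_a=3,\ \bar e_a=1-c$ | $n_a=2,\ \bar e_a=0$ |

Call a pulse of $a$ *simultaneous* if it has the same reference time as $a$. Every relaxation with $\bar e_a>0$ has a simultaneous pulse, so the reference times solve (4) without the terms $\alpha S_a$. Distinct reference times on a bond differ by at least 0.05. Each reference excess is 0, 1, or a number in $[0.05,0.95]$.

We shall need the reference value $\bar S$ at each slip. It is read from Table I by adding the upstream excesses of that cycle and the downstream excesses of the previous cycle.

**Table II.** The pairs $(c,\bar S)$ at the slips. For a segment we give the smallest $\bar S$ among its sites.

| | g₁ | g₂ | g₃ | g₄ |
|---|---|---|---|---|
| first episode | (.3, .6) | (.6, .8) | (.2, 1.6) | (.8, .9) |
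| second episode | (.6, 1.2) | (.3, .9) | (.7, .8) | (.1, 1.1) |

| h | h′ | W | B | T | R | q | p |
|---|---|---|---|---|---|---|---|
| (.3, .6) | (.6, 1) | (.6, 1.3) | (.1, .9) | (.6, 1.2) | (.7, .9) | (.2, 1.8) | (.3, 1.5) |

Here and below, numbers are quoted at σ = 0 unless σ is shown. Each strict comparison between them has a margin of at least 0.1, which changes by less than 0.05 for $|\sigma|<0.01$.

## V. Synchronization of the boundary layer

We now restore the terms $\alpha S_a$. Put $P=M/(\alpha\omega)$. Counting walks from (2,1) gives $\omega=1+3\alpha+9\alpha^2+O(\alpha^3)$, and hence

$$P=\bar P+O(\alpha). \tag{6}$$

Choose a time $t_*$ between the second episode and the next first episode. We take it at least ten cycles from both, and at distance at least 1 from all reference times. This is possible because an interval of length $A$ contains only a bounded number of distinct reference times.

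*Cut* $j$ is the time $t_*+j\bar P$ in the reference schedule, and $t_*+jP$ in actual time. *Period* $j$ lies between cuts $j$ and $j+1$. For a relaxation of period $j$, define the error

$$\varepsilon_a=t_a-\bar t_a-j(P-\bar P).$$

We start (4) at cut 0. The last relaxation of each site before this cut is given zero excess and its reference time, except that the three free groups are advanced by $5\alpha$.

We also allow an arbitrary change of at most $\alpha^2$ in the free time of each site's first relaxation after cut 2. This affects the estimates below only through their $O(\alpha^2)$ terms. It will provide the open set.

Let $H_j$ be the statement that $|\varepsilon|\le\kappa\alpha$ for the last relaxation of every site before each of the cuts $0,\dots,j$. The constant κ will be fixed later. The letter $C$ denotes absolute constants. Constants in $O(\cdot)$ may depend on κ, but not on $L$, $M$ or $j$. Finally, α is small in terms of κ.

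**Lemma 2.** *Under $H_j$, all errors in period j are at most $(\kappa+C)\alpha$ in absolute value. The sum of $e_a-\bar e_a$ over any run of consecutive relaxations of one site in this period is $O(\alpha)$.*

*Proof.* Since $S_a\ge0$, induction in (4) gives the upper bound on the errors.

For a run that ends at $a$ and begins just after $a_0$, Eq. (3) gives

$$\sum(e-\bar e)=\varepsilon_a-\varepsilon_{a_0}+\alpha\sum S, \tag{7}$$

up to the term (6) when a cut is crossed.

Let $X$ be the largest total excess of a site during the period. The excesses just before the cut are at most 1, by the initial data or by induction on $j$. Applying (7) to the whole period gives $X\le3+O(\alpha)+4\alpha(X+1)$. Thus $X\le4$, and $\sum S\le20$ at every site.

For the lower bound, follow a *reference path* backward. From $a$, go to $a^-$ if $\bar e_a=0$, and to a simultaneous pulse otherwise. By (4), a step of the first kind lowers the bound by $\alpha S_a$, and a step of the second kind costs nothing.

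The path changes site only at instants where some reference excess is positive. There are boundedly many such instants in a period. The steps of the first kind therefore form boundedly many single-site runs, each costing at most $20\alpha$. This proves the lower bound, and (7) gives the last assertion. ∎

Consequently, the maximum in (4) is attained either by a simultaneous pulse or, when $\bar e_a=0$, by the free time. Also $S_a=\bar S_a+O(\alpha)$.

**Lemma 3.** *Under $H_j$, the following hold through period j.*

*(i) Clocks have zero excess. Any M consecutive intervals of a clock last $\bar P-3\alpha+O(\alpha^2)$.*

*(ii) At its slip, a tied group relaxes at the time of its clock, strictly after every site of its segment.*

*(iii) At contact, a free group relaxes strictly before its segment. At slip, it relaxes at the time of the last site of its segment.*

*(iv) For $j\ge2$, the slip times of any group in periods $j-1$ and $j$ differ by $\bar P-3\alpha+O(\alpha^2)$.*

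*Proof of (i).* The only simultaneous pulse that a clock ever receives is that of $g_i$ at its slip. At the preceding contact the two sites relax at the same time $t$.

The site $g_i$ slips at its free time, $t+A+1-\alpha\bar S+O(\alpha^2)$. The free time of the clock is $t+A+1-\alpha c+O(\alpha^2)$. Table II gives $\bar S>c$ in all eight cases. The pulse therefore arrives before the clock's free time, and the clock has zero excess.

In $M$ intervals a clock receives reference excess $Q-2$ from $g_i$, $4-Q$ from the corner, and 1 from the adjacent group. The total is 3, which gives the stated duration.

*Proof of (ii).* Number the relaxations of the group $k=0,\dots,M$ from one slip to the next, so that contact is $k=M-1$. Let $t_l(k)$ be the times of its $l$-th site, and $t_0(k)$ those of the clock. For $0<k<M$,

$$t_l(k)=\max\{t_l(k-1)+A+1-\alpha S_l(k),\ t_{l-1}(k)\}. \tag{8}$$

By induction, all these sites have the clock's time at $k=0$. In period 0 they have it at the initial cut.

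Unrolling (8) expresses $t_l(M-1)$ as a maximum over paths that leave the clock at some index $k$ and then move only downstream. Hence

$$t_l(M-1)+A+1\le t_0(M)+\alpha\mu+O(\alpha^2). \tag{9}$$

Here μ is the maximum, over these paths, of the reference excess received by the clock in intervals $k+1,\dots,M$, minus that received along the path in intervals $k+1,\dots,M-1$. Indeed, Lemma 2 controls the clock's sum. Along the path we keep only the finitely many positive reference contributions and use $S\ge0$ for the rest.

Take first $k=0$. The clock receives 3. The path receives $Q-1-c$ from the segment. It also receives 1 from the next site of the group in its first interval or, if it stays at the last site, from the adjacent group before contact. The difference is

$$3-Q+c=c+0.1-\sigma. \tag{10}$$

For $k\ge1$, the clock receives positive reference excess only from $g_i$ and the corner. There are three cases.

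- *Segments h, h′, W.* In the other episode, the clock receives $c'$ and then $1-c$, where $c'$ is the other contact delay of $g_i$. In the same two intervals the group receives $c'$ and then 1. The clock receives $c$ in its final interval. The difference is at most $c$.
- *Segment B.* The clock receives 1.5 in the second episode and 0.5 in the following first episode. The group receives $0.3+1$ after the former. The difference is at most $\max(0.5,\,2-1.3)=0.7$.
- *Segment T.* The clock receives 1.7 in the first episode and 0.3 in the second. The group receives $0.9+0.2$, no earlier than the interval in which the clock receives the last part of the 1.7. The difference is at most $\max(0.3,\,2-1.1)=0.9$.

Together with (10), this gives

$$\mu\le0.4,\ 0.7,\ 0.7,\ 0.7,\ 0.9\qquad\text{for } h,\ h',\ W,\ B,\ T.$$

Each bound is smaller than the corresponding $\bar S$ in Table II.

The contact time of a site of the segment is at most $\max_l t_l(M-1)$. By (9), its free time at the slip is therefore less than $t_0(M)$. Any simultaneous pulse from outside the segment has the time of the slip of $g_1$ or $g_2$, which is less than $t_0(M)$ by the proof of (i). Thus the whole segment relaxes before the clock. The clock's pulse then sets off the whole group.

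For the one-site group of h, (9) is an equality with $\mu=0.4-\sigma$ from period 1 on. The slip time of h is then

$$t_0(M)-(0.2+\sigma)\alpha+O(\alpha^2). \tag{11}$$

In period 0 it lies between $t_0(M)-0.4\alpha$ and (11).

*Proof of (iii).* In period $j$, let $\tau_j$ be the time of the simultaneous pulses that reach the segment from other inner sites at contact. For R and q this is the slip time of h. For p it is the time of the clock (2,L) at its contact. By (i) and (11),

$$\tau_{j+1}\ge\tau_j+\bar P-3\alpha+O(\alpha^2), \tag{12}$$

with equality for $j\ge1$.

In period 0, $\tau_0$ precedes its reference time by less than $4\alpha$. The group is advanced by at least $5\alpha$, so it arrives first.

Suppose that it arrives first in period $j$. The whole segment then has contact time $\tau_j$, and its last site slips at

$$\tau_j+A+1-\alpha\theta+O(\alpha^2). \tag{13}$$

By Table II, $\theta=0.9$ for R and $\theta=1.8$ for q. For p we have $\theta=0.9$, because p must wait for $g_2$. The last site of the segment is adjacent to the first site of the group, so the entire group relaxes at the time (13).

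We now use (8) without the clock. As in the derivation of (10), every path receives reference excess at least $Q-c$ before the next contact. The group therefore arrives no later than

$$\tau_j+\bar P-\alpha(\theta+Q-c)+O(\alpha^2).$$

In all three cases $\theta>c+0.1$, so this is earlier than $\tau_{j+1}$ by (12).

*Proof of (iv).* For tied groups use (i) and (ii). For free groups use (12) and (13). ∎

## VI. Stability

The eight clocks are never triggered, so their relative phases might be expected to drift. An exact balance prevents this.

**Lemma 4.** *For a suitable absolute κ and all sufficiently small α, $H_j$ holds for every j.*

*Proof.* For $j\le6$, iterate Lemma 2, which adds only $C\alpha$ in each period. Now assume $H_j$ with $j\ge6$.

**The clocks.** Associate with the solution of (4) the stresses obtained by adding the drive and the scheduled pulses since each site's last relaxation. The perturbation at cut 2 is included as a change of the stresses at that cut.

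Let $\Delta E$ be the change in the stress vector between cuts 2 and $j+1$, and let $U$ be the vector of stresses released in between. Then, exactly,

$$\Delta E=\alpha(j-1)P\,\mathbf 1-(1-\alpha J)U.$$

For a clock $m$, Lemma 3(i) gives $U_m=(j-1)M$. By the symmetry of the square, the row sum of Γ equals ω at all eight clocks. Since $\alpha P\omega=M$, we obtain

$$(\Gamma\,\Delta E)_m=0.$$

It follows that

$$|\Delta E_m|\le\frac{4\alpha}{1-4\alpha}\max_i|\Delta E_i|.$$

Let $\Delta\varepsilon_i$ be the change in the error of the last relaxation of site $i$ before the cut. The excesses near a cut are $O(\alpha)$, so $\Delta E_i=-\alpha\,\Delta\varepsilon_i+O(\alpha^3)$. Lemma 2 now gives $\Delta\varepsilon_m=O(\alpha^2)$.

At every cut up to $j+1$, the clock errors are thus at most $C\alpha+O(\alpha^2)$. The same bound holds between cuts, because clocks relax at their free times and $\sum S\le20$.

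**The other sites.** Start from a relaxation just before cut $j+1$, and move backward along a choice that attains the maximum in (4). We claim that this path reaches a clock within three periods.

- From a corner, it reaches a clock at the previous slip.
- From a tied group, it reaches the clock by the previous slip, by Lemma 3(ii).
- From a free group, it enters the segment at the previous slip.
- From an inner site, it leaves the inner sites within one period. Indeed, in cycle 2 every inner relaxation is a slip or has positive reference excess. The path is forced upstream and leaves at a contact, in that cycle or the preceding one, unless it has already left. By Lemma 3(iii), it leaves to a clock or a tied group.

Since $S\ge0$, the error at the starting point is at most that of the clock reached, plus $C\alpha$ for the cuts crossed.

A reference path can be chosen to reach a clock in the same way. It suffices to choose an inner pulse at the contacts of R, q and p, and the pulse along the boundary at the slips of tied groups. As in Lemma 2, this gives the corresponding lower bound with a loss of $C\alpha$.

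All errors at cut $j+1$ are therefore at most $C\alpha+O(\alpha^2)$ in absolute value, with $C$ independent of κ. Choose κ larger than this $C$ and than the constant needed for $j\le6$, and then take α small. ∎

**Lemma 5.** *Condition (5) holds from period 2 on.*

*Proof.* If $\bar e_a<1$, it follows from Lemma 2. Two kinds of relaxation have $\bar e_a=1$.

**Inner relaxations with an unstarred unit delay.** Let $b$ be the last pulse, and put $S'=S_a-e_b$. By (3), condition (5) is equivalent to

$$t_a<t_{a^-}+A+1-\alpha S'.$$

Following simultaneous pulses upstream, we find that $t_a$ is the free time of a slip $d$ in the same cycle. The arrows give $t_{d^-}\le t_{a^-}$. It is therefore enough to have $S_d>S'$. Tables I and II give all the cases:

| cycle | site of a | reference S′ | site of d | reference $S_d$ |
|---|---|---|---|---|
| 2 | v, h′, B | ≤ 0.3 | g₁, h | 0.6 |
| 3 | p | 0.7 | g₂, W | ≥ 0.8 |
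| 2′ | h, v | 0.6 | g₁ | 1.2 |
| 3′ | W | 0.8 | g₂ | 0.9 |
| 3′ | q | 0.6 | T | 1.2 |

For h′ in cycle 2, the last pulse is that of v, since it follows that of $g_1$.

**Slips of group sites.** Sum (3) over the $M$ relaxations ending with the slip $a$. These receive $3M+1$ pulses in all. Using Lemma 3(iv) and the nonnegativity of the excesses, we get

$$e_a\le\sum e=1+\alpha\Big(\sum\bar S-3\Big)+O(\alpha^2).$$

The inner neighbor contributes $Q-1$ to $\sum\bar S$. Each neighboring group site contributes 1, and a clock contributes nothing.

For the first site of a group, this gives

$$e_a\le1-(0.1-\sigma)\alpha+O(\alpha^2)<1.$$

For any other site, it gives

$$e_a\le1+(0.9+\sigma)\alpha+O(\alpha^2).$$

The last pulse $b$ of such a site comes from the preceding site of its group. For a tied group this follows from Lemma 3(ii). For R it holds because the whole segment precedes the first site of the group in the schedule. Since $e_b=1+O(\alpha)$, condition (5) holds here too. ∎

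**Proof of the Theorem.** Let $E^*$ be the stress vector of the unperturbed solution at cut 2. All relaxations are at a time distance at least 1/2 from the cut, so $\alpha/3<E_i^*<1-\alpha/3$.

Changing each stress by less than $\alpha^3$ changes the next free times by less than $\alpha^2$, which is the perturbation allowed in Section V. By Lemmas 1, 4 and 5, every initial condition in this open cube follows the schedule forever. A period lasts $\alpha P=M/\omega$ in the original time unit. This proves (a), and the bound on the errors proves (c).

In cycles 2, 3, 4, 2′ and 3′, every site of K has positive reference excess. It therefore relaxes at the time of its latest simultaneous pulse. Among the simultaneous pulses entering K, the latest comes from (3,2) or (2,3), by the orientation of the arrows. It reaches (3,3), which is upstream of all of K. Hence all of K relaxes in one avalanche, which proves (b).

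Finally $r=(M+1)/(\alpha P)$. By (6),

$$(1-4\alpha)\,r=\frac{A(M+1)}{P}=\frac{\bar P-Q}{\bar P+O(\alpha)}=1-Q\alpha^2+O(\alpha^3),$$

because $\bar P=\alpha^{-2}(1+O(\alpha))$. ∎

## VII. Conclusion

In the regime constructed here, a fraction at least $5/(M+1)\simeq5\alpha$ of the relaxations of every site of K belongs to avalanches covering almost the whole lattice. This fraction is independent of L, and the rate deficit (2) is the same at every depth. The bulk decoupling of [3], the law (1), and the conjecture of [6] therefore all fail on a set of initial conditions of positive measure, at arbitrarily strong dissipation. None of them can hold for almost every initial condition.

The locking has the frequency ratio $(M+1):M:(M-1)$ between bulk, edges and corners. The bulk never has to adopt the frequency of the boundary, which is the situation constrained by the balance argument of [3]. It is pushed alternately from its bottom and left sides, each time by less than one unit of delay, so it always waits for the pulse instead of relaxing on its own.

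The result has three limits. We have not computed $M_0$, so the theorem need not cover the couplings commonly simulated. The cube we exhibit has exponentially small volume in $L^2$, so the theorem is compatible with decoupling from most random initial conditions. Finally, the core is shown to relax in a single avalanche five times per period, and only within a time $O(\alpha^2)$ in the other cycles. This is weaker than perfect synchronization as defined in [3].
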